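\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\title[Stability and Schur positivity]{Stable symmetric polynomials\\ need not be Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether a homogeneous symmetric polynomial with nonnegative coefficients and the half-plane property must be Schur positive. It must in degree at most three, and it need not in degree four. We give counterexamples in every number \(N\geq4\) of variables. In every degree \(n\geq8\) we also give a symmetric function that is stable in any number of variables and is not Schur positive. Asymptotically half of the two-column Schur coefficients of these functions are negative. They come from a criterion of independent interest: the degree \(n\) part of a product \(\prod_i p(x_i)\) is stable if and only if the \(n\)-th Jensen polynomial of \(p\) is real-rooted.
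\end{abstract}
\maketitle

\section{Introduction}\noindent
A homogeneous polynomial is \emph{stable}, or has the \emph{half-plane property}, if it does not vanish when all its variables have positive real part \cite{COSW,Wagner}. Stability is the multivariate form of real-rootedness, and real-rootedness is closely tied to Schur positivity. By a theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a real polynomial \(p\) with \(p(0)=1\) has only negative real zeros if and only if \(\prod_i p(x_i)\) is Schur positive. Stanley \cite{Stanley-colorings} used this equivalence to relate chromatic symmetric functions to the zeros of independence polynomials.

Several later results point in the same direction. Products of elementary symmetric polynomials are both stable and Schur positive, and so are the Boolean product polynomials \cite{BRT}. Karp and Purbhoo \cite{KP} proved that if the Wronskian of polynomials \(f_1,\dots,f_N\) has only nonpositive real zeros, then the Pl\"ucker coordinates of their span have the same sign. These coordinates are the Schur coefficients of \(\det(f_i(x_j))/\prod_{i<j}(x_i-x_j)\). Larson and Stapledon \cite{LS} derived the positivity of Schur classes from the Hodge--Riemann relations, and stable polynomials satisfy these relations in degree one \cite{BH}. Symmetric hyperbolic and Lorentzian polynomials have been studied in \cite{BLS,CQ,MMS}. All of this leads to the following question.

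\begin{question*}
Is every homogeneous, symmetric, stable polynomial with nonnegative coefficients Schur positive?
\end{question*}

In two variables the answer is yes, because a palindromic real-rooted polynomial with nonnegative coefficients is unimodal. We know of no earlier answer in general, and of no place where the statement is recorded as a formal conjecture. Our first result (Theorem~\ref{thm:main} and Proposition~\ref{prop:positive}) answers the question and finds the first degree in which the statement fails.

\begin{theorem*}
The answer is yes in degree at most three. The quartic in four variables
\[
e_2^2+e_1e_3-4e_4\ =\ s_{[2,2]}+2s_{[2,1,1]}-2s_{[1^4]}
\]
is stable and has nonnegative coefficients. There is a counterexample in \(N\) variables for every \(N\geq4\).
\end{theorem*}

One might hope to recover Schur positivity by requiring stability in any number of variables. To test this we consider a power series \(p=\sum_k p_kt^k\) with nonnegative coefficients and \(p_0=p_1=1\), and the degree \(n\) part \(R_n(p)\) of \(\prod_i p(x_i)\). Theorem~\ref{thm:jensen} determines when it is stable.

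\begin{theorem*}
The symmetric function \(R_n(p)\) is stable if and only if the Jensen polynomial \(\sum_{k=0}^n\frac{n!}{(n-k)!}\,p_kt^k\) is real-rooted.
\end{theorem*}

It follows that if all the \(R_n(p)\) are stable, then all of them are Schur positive. In a single degree this implication fails, already for quadratic \(p\) (Theorem~\ref{thm:functions}).

\begin{theorem*}
For every \(n\geq8\), the symmetric function
\[
\sum_{j=0}^{\lfloor n/2\rfloor}\Bigl(\frac{n}{4(n-1)}\Bigr)^{j}\,m_{[2^j,1^{n-2j}]}
\]
is stable and is not Schur positive.
\end{theorem*}

We leave two things unresolved. We do not decide the case of exactly three variables. We also do not settle the related conjecture of Sokal on Hadamard products of Jacobi--Trudi matrices \cite{AKOS}. We only show that both steps of a natural approach to it through stability fail.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the facts we need about symmetric functions and stable polynomials. Section~\ref{sec:criterion} proves the stability criterion. In Section~\ref{sec:counter} we construct the counterexamples and show that degree four is minimal. Section~\ref{sec:applications} treats polynomials in a matrix variable and Hadamard products, and Section~\ref{sec:open} lists open problems.

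\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Symmetric functions}
Our reference is \cite[Chapter 7]{EC2}. We write \(m_\lambda\), \(e_\lambda\) and \(s_\lambda\) for the monomial, elementary and Schur symmetric functions, and \(\lambda'\) for the conjugate of \(\lambda\). The partition \([2^j,1^i]\) has \(j\) parts equal to \(2\) and \(i\) parts equal to \(1\).

The polynomials \(s_\lambda(x_1,\dots,x_N)\), where \(\lambda\) has at most \(N\) parts, form a basis of the symmetric polynomials in \(N\) variables. A symmetric polynomial or function is \emph{Schur positive} if its coefficients in the Schur basis are nonnegative. If \(\lambda\) has \(\ell\) parts, then the coefficient of \(s_\lambda\) in \(f\) is
\begin{equation}\label{eq:alternant}
\bigl[x_1^{\lambda_1+\ell-1}x_2^{\lambda_2+\ell-2}\cdots x_\ell^{\lambda_\ell}\bigr]\ f(x_1,\dots,x_\ell,0,0,\dots)\prod_{1\leq i<j\leq\ell}(x_i-x_j)\,.
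\end{equation}
We also use two standard identities. The first is a case of Pieri's rule, and the second is the dual Cauchy identity:
\begin{align}
e_ae_b\ &=\ \sum_{j=0}^{\min(a,b)}s_{[2^j,1^{a+b-2j}]}\,,\label{eq:pieri}\\
\prod_{i,j}(1+x_iy_j)\ &=\ \sum_\lambda s_\lambda(x)\,s_{\lambda'}(y)\,.\label{eq:cauchy}
\end{align}

\subsection{Stable polynomials}
Let \(\HH=\{z\in\CC\mid\Real z>0\}\). This set is closed under addition and under \(z\mapsto1/z\). The quotients of two of its elements form the set \(\CC\setminus(-\infty,0]\).

\begin{definition}
A homogeneous polynomial in \(N\) variables is \emph{stable} if it has no zero in \(\HH^N\). A nonzero homogeneous symmetric function \(f\) is \emph{stable} if, for every \(N\), the polynomial \(f(x_1,\dots,x_N)\) is stable or zero.
\end{definition}

By homogeneity, one obtains the same notion with the upper half-plane in place of \(\HH\). Products and factors of stable polynomials are stable. A binary form \(f\neq0\) with nonnegative coefficients is stable if and only if \(f(t,1)\) is real-rooted. The following closure properties are standard, see \cite[Section 2]{Wagner}.

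\begin{lemma}\label{lem:closure}
The homogeneous polynomials that are stable or zero are closed under the following operations:
\begin{enumerate}
\item taking a partial derivative, or setting a variable equal to zero;
\item identifying variables, or rescaling them by positive numbers;
\item taking coefficientwise limits in a fixed degree and number of variables.
\end{enumerate}
By \textup{(1)}, they are also closed under extracting the coefficient of a power of one variable.
\end{lemma}

\subsection{Two classical theorems}
We need the half-plane cases of two theorems on the location of zeros. Both can be found in \cite[Chapter 3]{RS}.

\begin{theorem}[Grace--Walsh--Szeg\H{o}]\label{thm:GWS}
Let \(g\in\CC[y_1,\dots,y_n]\) be symmetric and of degree at most one in each variable. For every \(y\in\HH^n\) there is an \(\eta\in\HH\) with \(g(y)=g(\eta,\dots,\eta)\).
\end{theorem}

\begin{theorem}[Laguerre]\label{thm:laguerre}
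Let \(P\in\CC[z]\) have degree \(d\geq1\) and all its zeros in \(-\HH\), and let \(w\in\HH\). Then all zeros of the polar derivative \(dP(z)+(w-z)P'(z)\) lie in \(-\HH\).
\end{theorem}

\section{A criterion for stability}\label{sec:criterion}\noindent
Throughout this section, \(p(t)=\sum_{k\geq0}p_kt^k\) is a formal power series with nonnegative coefficients and \(p_0=p_1=1\). For \(n\geq1\) we put
\[
R_n(p)\ =\ [t^n]\prod_ip(x_it)\ =\ \sum_{\mu\vdash n}p_{\mu_1}p_{\mu_2}\cdots\,m_\mu\,,
\qquad
J_n(t)\ =\ \sum_{k=0}^n\frac{n!}{(n-k)!}\,p_kt^k\,.
\]
The \(R_n(p)\) are the \emph{sprout symmetric functions} of Amdeberhan, Shareshian and Stanley \cite{ASS}, and \(J_n\) is the \(n\)-th \emph{Jensen polynomial} of \(p\).

\begin{theorem}\label{thm:jensen}
The symmetric function \(R_n(p)\) is stable if and only if \(J_n\) is real-rooted.
\end{theorem}

\begin{proof}
Suppose that \(R_n(p)\) is stable. Evaluate it at \(M+1\) variables, of which one equals \(x\) and the others equal \(s/M\). The result is the binary form
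\[
[t^n]\ p(xt)\,p(st/M)^M\,.
\]
As \(M\to\infty\), the series \(p(st/M)^M\) converges coefficientwise to \(e^{st}\). Hence these forms converge to
\[
\sum_{k=0}^np_k\,x^k\frac{s^{n-k}}{(n-k)!}\ =\ \frac{s^n}{n!}\,J_n(x/s)\,.
\]
The limit is nonzero, so it is stable by Lemma~\ref{lem:closure}. Therefore \(J_n\) is real-rooted.

Conversely, suppose that \(J_n\) is real-rooted. Its coefficients are nonnegative and \(J_n(0)=1\), so its zeros are negative. Consider the homogeneous polynomial
\[
g(u,y)\ =\ \sum_{k=0}^nk!\,p_k\,e_k(y_1,\dots,y_n)\,u^{n-k}\,.
\]
Let \(u\in\HH\) and \(y\in\HH^n\). By Theorem~\ref{thm:GWS} there is an \(\eta\in\HH\) with
\[
g(u,y)\ =\ \sum_{k=0}^nk!\binom nkp_k\,\eta^ku^{n-k}\ =\ u^nJ_n(\eta/u)\,.
\]
This is nonzero because \(\eta/u\notin(-\infty,0]\). Thus \(g\) is stable, and so is the product \(G=g(u_1,y)\cdots g(u_N,y)\) for every \(N\).

We now compute the coefficient of \(y_1\cdots y_n\) in \(G\). To obtain this monomial we distribute \(y_1,\dots,y_n\) among the \(N\) factors. There are \(n!/(\mu_1!\cdots\mu_N!)\) ways to give \(\mu_i\) of them to the \(i\)-th factor, and each way contributes \(\prod_i\mu_i!\,p_{\mu_i}u_i^{n-\mu_i}\). Hence
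\begin{align*}
[y_1\cdots y_n]\,G\ &=\ n!\sum_{\mu_1+\dots+\mu_N=n}\ \prod_{i=1}^Np_{\mu_i}u_i^{n-\mu_i}\\
&=\ n!\,(u_1\cdots u_N)^n\,R_n(p)(1/u_1,\dots,1/u_N)\,.
\end{align*}
The left-hand side is stable or zero by Lemma~\ref{lem:closure}. Since \(z\mapsto1/z\) is a bijection of \(\HH\), the same holds for \(R_n(p)(x_1,\dots,x_N)\).
\end{proof}

\begin{corollary}
If \(R_n(p)\) is stable for every \(n\), then \(R_n(p)\) is Schur positive for every \(n\).
\end{corollary}

\begin{proof}
All Jensen polynomials of \(p\) are real-rooted, so \(J_M(t/M)=\prod_j(1+y_jt)\) for some positive numbers \(y_j\) depending on \(M\). By \eqref{eq:cauchy}, the product \(\prod_iJ_M(x_i/M)\) is Schur positive. It remains to note that \(J_M(t/M)\) converges coefficientwise to \(p(t)\) as \(M\to\infty\).
\end{proof}

\section{Stable polynomials that are not Schur positive}\label{sec:counter}\noindent
The aim of this section is the following theorem.

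\begin{theorem}\label{thm:main}
For every \(N\geq4\) there is a homogeneous, symmetric, stable polynomial in \(N\) variables with nonnegative coefficients that is not Schur positive.
\end{theorem}

We treat \(N\geq8\) with Theorem~\ref{thm:jensen}, then \(N=4\) directly, and finally \(N=5,6,7\) with polar derivatives.

\subsection{Symmetric functions with two columns}
For \(n\geq2\) and \(c\geq0\) let
\[
F_{n,c}\ =\ R_n(1+t+ct^2)\ =\ \sum_{j=0}^{\lfloor n/2\rfloor}c^j\,m_{[2^j,1^{n-2j}]}\,.
\]
In this family each of the two properties has an exact threshold.

\begin{proposition}\label{prop:thresholds}
\begin{enumerate}
\item \(F_{n,c}\) is stable if and only if \(4c\leq n/(n-1)\).
\item \(F_{n,c}\) is Schur positive if and only if \(4c\leq1/\cos^2\bigl(\frac{\pi}{n+1}\bigr)\).
\end{enumerate}
\end{proposition}

\begin{proof}
The Jensen polynomial is \(1+nt+cn(n-1)t^2\). It is real-rooted exactly when \(n^2\geq4cn(n-1)\), so (1) follows from Theorem~\ref{thm:jensen}.

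For (2), write \(1+t+ct^2=(1+y_1t)(1+y_2t)\). By \eqref{eq:cauchy},
\[
F_{n,c}\ =\ \sum_{j=0}^{\lfloor n/2\rfloor}s_{[n-j,j]}(y_1,y_2)\,s_{[2^j,1^{n-2j}]}\,.
\]
If \(4c\leq1\), then \(y_1,y_2\geq0\) and all coefficients are nonnegative. Otherwise \(4c=1/\cos^2\theta\) for a unique \(\theta\in(0,\pi/2)\), and \(y_1,y_2\) are the numbers \(\sqrt c\,e^{\pm i\theta}\). We get
\begin{equation}\label{eq:sines}
F_{n,c}\ =\ c^{n/2}\sum_{j=0}^{\lfloor n/2\rfloor}\frac{\sin\bigl((n-2j+1)\theta\bigr)}{\sin\theta}\,s_{[2^j,1^{n-2j}]}\,.
\end{equation}
If \((n+1)\theta\leq\pi\), then all the sines are nonnegative. Suppose that \((n+1)\theta>\pi\). The angles \((n-2j+1)\theta\) form an arithmetic progression with difference \(2\theta<\pi\), and the smallest of them is at most \(2\theta\). The smallest angle exceeding \(\pi\) therefore lies in \((\pi,2\pi)\), and its sine is negative.
\end{proof}

The bounds on \(4c\) are \(1+1/n+O(n^{-2})\) in (1) and \(1+O(n^{-2})\) in (2), so a gap opens for large \(n\).

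\begin{theorem}\label{thm:functions}
Let \(c=n/(4(n-1))\). The symmetric function \(F_{n,c}\) is stable, and for \(n\geq8\) it is not Schur positive. As \(n\to\infty\), the proportion of negative coefficients among the \(\lfloor n/2\rfloor+1\) coefficients in \eqref{eq:sines} tends to \(1/2\).
\end{theorem}

\begin{proof}
Stability is Proposition~\ref{prop:thresholds}(1). For this \(c\) we have \(\sin\theta=1/\sqrt n\). If \(n\geq8\), then
\[
(n+1)\theta\ >\ \frac{n+1}{\sqrt n}\ \geq\ \frac9{\sqrt8}\ >\ \pi\,,
\]
so \(F_{n,c}\) is not Schur positive. The angles in \eqref{eq:sines} are equally spaced in \((0,(n+1)\theta]\). Their spacing tends to zero and the length of the interval tends to infinity, which proves the last claim.
\end{proof}

\begin{example}\label{ex:eight}
For \(n=8\) we have \(c=2/7\) and
\[
7^4F_{8,2/7}\ =\ 16s_{[2^4]}+40s_{[2^3,1^2]}+44s_{[2^2,1^4]}+26s_{[2,1^6]}-5s_{[1^8]}\,.
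\]
\end{example}

\subsection{A quartic in four variables}
The smallest counterexample is a factor of a derivative of \(\prod_{i<j}(x_i+x_j)\). Passing to a factor preserves stability, but it can destroy Schur positivity.

\begin{proposition}\label{prop:quartic}
In four variables, the polynomial \(f_4=e_2^2+e_1e_3-4e_4\) is stable, and
\[
f_4\ =\ m_{[2,2]}+3m_{[2,1,1]}+6m_{[1^4]}\ =\ s_{[2,2]}+2s_{[2,1,1]}-2s_{[1^4]}\,.
\]
\end{proposition}

\begin{proof}
The monomial expansion follows from \(e_2^2=m_{[2,2]}+2m_{[2,1,1]}+6m_{[1^4]}\) and \(e_1e_3-4e_4=m_{[2,1,1]}\). The Schur expansion follows from \eqref{eq:pieri}.

For stability we use the roots of the classical cubic resolvent,
\[
r_1=x_1x_2+x_3x_4\,,\qquad r_2=x_1x_3+x_2x_4\,,\qquad r_3=x_1x_4+x_2x_3\,.
\]
They satisfy \(r_1+r_2+r_3=e_2\) and \(r_1r_2+r_1r_3+r_2r_3=m_{[2,1,1]}\). Put \(P_i=e_2-r_i\), so that \(P_1=(x_1+x_2)(x_3+x_4)\), and similarly for \(P_2\) and \(P_3\). Then
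\[
P_1P_2+P_1P_3+P_2P_3\ =\ 3e_2^2-2e_2^2+m_{[2,1,1]}\ =\ f_4\,.
\]
We have \(e_1/P_1=1/(x_1+x_2)+1/(x_3+x_4)\), and likewise for the other two. Hence
\[
e_1f_4\ =\ P_1P_2P_3\sum_{i=1}^3\frac{e_1}{P_i}\ =\ \prod_{i<j}(x_i+x_j)\ \sum_{i<j}\frac1{x_i+x_j}\,.
\]
For \(x\in\HH^4\), every factor \(x_i+x_j\) lies in \(\HH\), and so does the last sum. Thus \(f_4(x)\neq0\).
\end{proof}

\subsection{Adding a variable}
The next lemma turns a stable symmetric polynomial in \(N\) variables into stable symmetric polynomials in \(N+1\) variables.

\begin{lemma}\label{lem:polar}
Let \(\Phi(a_0,\dots,a_N)\) be a linear combination of products \(a_ia_j\) with \(i+j=n\). Suppose that \(f=\Phi(1,e_1,\dots,e_N)\) is stable in \(N\) variables. For \(x=(x_1,\dots,x_{N+1})\) and \(0\leq k\leq N\) put
\[
A_k\ =\ (N+1-k)\,e_k(x)\,w+(k+1)\,e_{k+1}(x)\,.
\]
Then the coefficient of each power of \(w\) in \(\Phi(A_0,\dots,A_N)\) is stable or zero.
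\end{lemma}

\begin{proof}
The polynomial \(\Phi(A_0,\dots,A_N)\) is homogeneous of degree \(n+2\) in \((x,w)\). By Lemma~\ref{lem:closure} it suffices to show that it is stable. Let \(x\in\HH^{N+1}\) and \(w\in\HH\), and put \(P(z)=\prod_i(z+x_i)\). Then
\[
(N+1)P(z)+(w-z)P'(z)\ =\ \sum_{k=0}^NA_kz^{N-k}\,.
\]
The leading coefficient \(A_0=(N+1)w+e_1(x)\) lies in \(\HH\), so it is nonzero. By Theorem~\ref{thm:laguerre}, the right-hand side equals \(A_0\prod_{j=1}^N(z+y_j)\) for some \(y\in\HH^N\). Therefore \(A_k=A_0\,e_k(y)\), and \(\Phi(A_0,\dots,A_N)=A_0^2f(y)\neq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:quartic} settles \(N=4\). For \(N\geq8\), restrict the function of Example~\ref{ex:eight} to \(N\) variables.

Apply Lemma~\ref{lem:polar} with \(N=4\) and \(\Phi=a_2^2+a_1a_3-4a_0a_4\). Here
\begin{gather*}
A_0=5w+e_1\,,\qquad A_1=4e_1w+2e_2\,,\qquad A_2=3e_2w+3e_3\,,\\
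A_3=2e_3w+4e_4\,,\qquad A_4=e_4w+5e_5\,.
\end{gather*}
The coefficient of \(w\) is
\[
18e_2e_3+(16e_1e_4+4e_2e_3)-4(25e_5+e_1e_4)\ =\ 2f_5\,,
\]
where \(f_5=11e_2e_3+6e_1e_4-50e_5\). So \(f_5\) is stable in five variables.

Now apply the lemma twice more, each time taking the coefficient of \(w^2\). This replaces \(a_k\) by \((N+1-k)e_k\). With \(N=5\) and \(\Phi=11a_2a_3+6a_1a_4-50a_0a_5\) we obtain \(12f_6\), where
\[
f_6\ =\ 11e_2e_3+5e_1e_4-25e_5\,.
\]
With \(N=6\) and \(\Phi=11a_2a_3+5a_1a_4-25a_0a_5\) we obtain \(10f_7\), where
\[
f_7\ =\ 22e_2e_3+9e_1e_4-35e_5\,.
\]
Thus \(f_6\) is stable in six variables and \(f_7\) is stable in seven. The coefficient of \(m_{[1^5]}\) in \(e_2e_3\) is \(10\), so \(f_5\), \(f_6\) and \(f_7\) have nonnegative coefficients. By \eqref{eq:pieri}, the coefficient of \(s_{[1^5]}\) in them is \(-33\), \(-9\) and \(-4\), respectively.
\end{proof}

\subsection{Minimality of the degree}
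For some shapes, stability does force a nonnegative coefficient.

\begin{proposition}\label{prop:positive}
Let \(f\) be a symmetric stable polynomial, homogeneous of degree \(n\), with nonnegative coefficients. The coefficient of \(s_\lambda\) in \(f\) is nonnegative if \(\lambda\) has at most two parts or if \(\lambda=[n-2,1,1]\). In particular, \(f\) is Schur positive if \(n\leq3\), and for \(n=4\) only the coefficient of \(s_{[1^4]}\) can be negative.
\end{proposition}

\begin{proof}
We may assume that there are at least two variables. Let \(b_j\) be the coefficient of \(x_1^{n-j}x_2^j\) in \(f\), and put \(b_{-1}=0\). By Lemma~\ref{lem:closure}, the polynomial \(\sum_jb_jt^j\) is real-rooted or zero, so the sequence \((b_j)\) is unimodal. Since \(b_j=b_{n-j}\), we get \(b_j\geq b_{j-1}\) for all \(j\leq(n+1)/2\). By \eqref{eq:alternant}, the coefficient of \(s_{[n-j,j]}\) is \(b_j-b_{j-1}\), which proves the first case.

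Suppose that \(n\geq3\) and that there are at least three variables. Let \(b\) be the coefficient of \(x_1^{n-2}x_2x_3\) in \(f\). By \eqref{eq:alternant}, the coefficient of \(s_{[n-2,1,1]}\) is \(b-b_2-b_1+b_0\). The coefficient of \(x_1^{n-2}\) in \(f(x_1,x_2,x_3,0,\dots)\) is
\[
b_2x_2^2+b\,x_2x_3+b_2x_3^2\,.
\]
This form is stable or zero, so \(b\geq2b_2\). As \(b_2\geq b_1\), we conclude that \(b-b_2-b_1+b_0\geq0\).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Polynomials in a matrix variable}
The nonzero coefficients of a homogeneous stable polynomial all have the same argument \cite{COSW}. Hence, if \(P\) and \(Q\) are stable of the same degree and positive on the positive orthant, then \(P(\partial)Q\geq0\). The problem of extending such statements about differential operators to other cones goes back to Lieb and Sokal \cite{LiebSokal}, and stability with respect to a cone is studied in \cite{JT}. For the cone of positive definite Hermitian matrices the inequality fails, even for polynomials that are invariant under conjugation.

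Let \(A=(a_{ij})\) be a \(4\times4\) matrix of variables, and let \(E_k\) be the sum of its principal minors of order \(k\).

\begin{corollary}
Let \(Q=E_2^2+E_1E_3-4E_4\). Both \(\det A\) and \(Q(A)\) are nonzero when \(A+A^*\) is positive definite, and both are positive when \(A\) is Hermitian and positive definite. However,
\[
\det\bigl(\partial/\partial a_{ij}\bigr)\,Q\ =\ -48\,.
\]
\end{corollary}

\begin{proof}
The values \(\det A\) and \(Q(A)\) are those of \(e_4\) and \(f_4\) at the eigenvalues of \(A\). If \(A+A^*\) is positive definite, these eigenvalues lie in \(\HH\). So the first two claims follow from Proposition~\ref{prop:quartic}.

For a permutation \(\sigma\), the coefficient of \(\prod_ia_{i\sigma(i)}\) in \(E_kE_{4-k}\) is \(\sgn(\sigma)\) times the number of \(\sigma\)-invariant \(k\)-subsets of \(\{1,2,3,4\}\). Therefore \(\det(\partial/\partial a_{ij})\) sends \(E_kE_{4-k}\) to \(\binom4k\,k!\,(4-k)!=24\), and it sends \(Q\) to \(24(1+1-4)\).
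\end{proof}

\subsection{Hadamard products}
For symmetric functions \(f=\sum a_\mu m_\mu\) and \(g=\sum b_\mu m_\mu\), put \(f\odot g=\sum a_\mu b_\mu m_\mu\). Sokal conjectured that every minor of the matrix \(\bigl(e_{j-i}(y)\,e_{j-i}(z)\bigr)_{i,j\geq0}\) has nonnegative coefficients in \(y\) and \(z\), see \cite[Conjecture 1.1]{AKOS}. By the Jacobi--Trudi identity and the Littlewood--Richardson rule, it is equivalent to ask this of the Schur coefficients of
\[
\prod_i\sum_{k\geq0}e_k(y)e_k(z)\,x_i^k\ =\ \sum_{\alpha,\beta}m_\alpha(y)\,m_\beta(z)\,(e_\alpha\odot e_\beta)(x)\,.
\]
The conjecture thus says that every \(e_\alpha\odot e_\beta\) is Schur positive.

In two variables \(x_1,x_2\) this follows in two steps. Mal\'o's theorem \cite{Malo} shows that \(\odot\) preserves stability, and stability implies Schur positivity. Proposition~\ref{prop:quartic} shows that the second step fails in four variables. So does the first.

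\begin{proposition}
In four variables, \((e_1^2e_3^2)\odot e_2^4\) is not stable.
\end{proposition}

\begin{proof}
The degree of \(e_1^2e_3^2\) in the pair \((x_1,x_2)\) is six. The terms of that degree in \(e_1^2e_3^2\) and in \(e_2^4\) are, respectively,
\[
L=(x_1x_2)^2(x_1+x_2)^2(x_3+x_4)^2\qquad\text{and}\qquad6L+4(x_1x_2)^3x_3x_4\,.
\]
So the terms of highest degree in \((x_1,x_2)\) of the Hadamard product are
\[
(x_1x_2)^3x_3x_4\,\bigl(6(\sigma+4)(\tau+4)+16\bigr)\,,\qquad\sigma=\frac{x_1}{x_2}+\frac{x_2}{x_1}\,,\quad\tau=\frac{x_3}{x_4}+\frac{x_4}{x_3}\,.
\]
If the Hadamard product were stable, this polynomial would be stable too, by parts (2) and (3) of Lemma~\ref{lem:closure}. But on \(\HH^4\) the functions \(\sigma\) and \(\tau\) independently take all nonreal values, and the polynomial vanishes when \(\sigma=\tau=-4+i\sqrt{8/3}\).
\end{proof}

\section{Open problems}\label{sec:open}

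\subsection{Three variables}
Theorem~\ref{thm:main} and Proposition~\ref{prop:positive} answer our question for every number of variables except three.

\begin{problem}
Is every homogeneous, symmetric, stable polynomial in three variables with nonnegative coefficients Schur positive?
\end{problem}

\subsection{The minimal degree for symmetric functions}
By Proposition~\ref{prop:positive} and Theorem~\ref{thm:functions}, the answer to the next problem lies between four and eight.

\begin{problem}
Find the smallest degree of a stable symmetric function with nonnegative monomial coefficients that is not Schur positive.
\end{problem}

\end{document}
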